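# A short proof that the Liu–Mohanty–Yang complexes mix rapidly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Mohanty and Yang turn a regular expander with spectral gap $\gamma$ into a bounded-degree simplicial complex whose high-order walks mix rapidly. We give a direct proof of their theorem, using only a maximum principle and the Cauchy–Schwarz inequality. It shows that the down-up walk on $k$-faces has spectral gap at least $\gamma/2^{k+3}$. This is sharp up to a factor of 8. The best previous lower bound was of order $\gamma/(k2^k)$.

## 1. Introduction

### The complex and the walks

Let $G=(V,E)$ be a connected $T$-regular simple graph with $T\ge1$. Let $\lambda_2(G)$ be the second largest eigenvalue of its random walk, and put
$$\gamma=1-\max\{\lambda_2(G),0\}\in(0,1].$$
The two-sided spectral gap $\rho$ of $G$ satisfies $\rho\le\gamma$.

Fix $H\ge2$ and $s\ge H+1$. The complex $\mathcal Q$ of [LMY] has vertex set $V\times[s]$. We say that the vertex $(u,a)$ has *label* $u$ and lies in *column* $a$. A *facet* is a set of $H+1$ vertices in distinct columns whose labels all lie in one edge of $G$. A *$k$-face* is a $(k+1)$-element subset of a facet.

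A *down step* deletes a uniformly random vertex from a face. An *up step* adds a vertex, with probability proportional to the number of facets containing the resulting face. For $1\le k\le H$, let $\operatorname{gap}_k$ be the two-sided spectral gap of the down-up walk on $k$-faces. It equals the gap of the up-down walk on $(k-1)$-faces.

### Previous results

The main theorem of Liu, Mohanty and Yang [LMY] states that, for triangle-free $G$ and $1\le k<H$,
$$\operatorname{gap}_k\ \ge\ \frac{\rho}{64\,T^2(k+1)^2(s-k)(2^k-1)}.\tag{1}$$
Their Section 5 restates this with $T$ in place of $T^2$. The proof splits states, applies the decomposition theorem of Jerrum, Son, Tetali and Vigoda twice, and analyses the three resulting chains.

The simplest and strongest earlier proof that I know is due to Alev and Lau [AL, §1.2.4]. It gives a lower bound of order $\gamma/(k2^k)$ and has two ingredients:

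- the face weights and the spectra of all links of $\mathcal Q$, computed in [LMY, §4];
- their local-to-global theorem, proved by Garland's method and an induction on dimension.

Hayakawa [Ha] recently rederived that local-to-global theorem. The short Bochner-type argument of Chen and Liu [CL] bypasses it, but needs codimension-two links with gap above $1-1/k$. For $k\ge 2$ it therefore does not cover $\mathcal Q$, which has links of gap $1/2$. Golowich [Go] obtained a gap polynomial in $1/k$ for a differently weighted complex, again using link spectra and [AL].

### What is new

> **Theorem.** For every $1\le k\le H$,
> $$\operatorname{gap}_k\ \ge\ \frac{\gamma}{2^{k+3}}.$$
> If $\lambda_2(G)\ge0$, as holds for every non-complete graph, then also $\operatorname{gap}_k\le\gamma/2^k$.

Since $\rho\le\gamma$ and $64(2^k-1)\ge2^{k+3}$, the lower bound implies both versions of (1). It does not require $G$ to be triangle-free.

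The main contribution is the proof. Section 2 alone proves (1). It uses no links, no induction on dimension, and no decomposition or local-to-global theorem. It does not need the spectrum of any auxiliary chain. As a by-product it determines the order of the gap, which to my knowledge is new. (For small $k$, the constant obtained from [AL] is better.) Section 3 adds one boundary case and the upper bound.

The proof asks whether a second eigenfunction is invariant under permutations of the columns. If it is not, we get an eigenfunction vanishing on a set that the walk reaches quickly. If it is, it is a function on $G$ with each edge subdivided into a path, and we apply Cauchy–Schwarz along the path.

These tools are classical. See [BDPX] for separating eigenfunctions by symmetry and [DS] for the path method. Golowich [Go, §§3.2–3.3] describes the orbits of the column permutations and uses the path picture to explain informally why the gap of $\mathcal Q$ is exponentially small. He remarks that the picture can be made rigorous for his complex, but takes the route through links instead.

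## 2. Proof of the lower bound

In this section we assume $s\ge k+2$, which holds whenever $k<H$.

Let $X$ be a uniform $(k+1)$-subset of a uniform facet. Given $X$, let $Y$ and $Y'$ be independent uniform $k$-subsets of $X$. The operator $Ug(x)=\mathbb E[g(Y)\mid X=x]$ has adjoint $U^*f(y)=\mathbb E[f(X)\mid Y=y]$. The down-up walk is $UU^*$, and the up-down walk is $P=U^*U$.

These operators are positive semidefinite and have the same nonzero eigenvalues, with multiplicity. Hence $\operatorname{gap}_k=1-\lambda$, where $\lambda\ge0$ is the second largest eigenvalue of $P$. Fix a nonconstant $g$ with $Pg=\lambda g$. Since $(Y,Y')$ is a stationary step of $P$,
$$1-\lambda=\frac{\mathcal E(g)}{\operatorname{Var}g(Y)},\qquad\text{where}\quad \mathcal E(g)=\tfrac12\,\mathbb E\big(g(Y)-g(Y')\big)^2.\tag{2}$$

Permutations of the columns are automorphisms of $\mathcal Q$, so they commute with $P$.

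### Case 1: some transposition $\tau$ of two columns $a,b$ changes $g$

The function $h=g-g\circ\tau$ is nonzero and satisfies $Ph=\lambda h$. It vanishes on every face that uses neither $a$ nor $b$. Consider one step of $P$.

- From a face using exactly one of $a,b$, we reach a face using neither with probability at least $\frac1{2(k+1)}$. Indeed, by symmetry the up step uses a uniform one of the $s-k\ge2$ free columns, so it avoids $a,b$ with probability at least $\frac12$. The down step then deletes the vertex in column $a$ or $b$ with probability $\frac1{k+1}$.
- From a face using both, we reach a face using exactly one with probability $\frac2{k+1}$. So two steps reach a face using neither with probability at least $\frac1{(k+1)^2}$.

Let $y$ maximise $|h|$. If $y$ uses exactly one of $a,b$, then $\lambda h(y)=Ph(y)$ gives $\lambda\le1-\frac1{2(k+1)}$. If it uses both, then $\lambda^2h(y)=P^2h(y)$ gives $\lambda^2\le1-\frac1{(k+1)^2}$. Either way,
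$$1-\lambda\ \ge\ \frac1{2(k+1)^2}\ \ge\ \frac{\gamma}{2^{k+3}}.$$

### Case 2: $g$ is invariant under all permutations of the columns

Now $g$ depends only on the multiset of labels. For an ordered edge $(u,v)$ and $0\le j\le k$, let $g_j(u,v)$ be the value of $g$ on faces with $k-j$ labels $u$ and $j$ labels $v$. Then
$$g_0(u,v)=\varphi(u),\qquad g_k(u,v)=\varphi(v)$$
for a single function $\varphi$ on $V$. Subtracting a constant from $g$ does not change the quotient in (2), so we may assume that $\varphi$ has mean zero.

Let $\|\cdot\|$ be the $L^2$ norm over a uniform ordered edge. We compare both $\operatorname{Var}g(Y)$ and $\mathcal E(g)$ with the length of the path $g_0,\dots,g_k$:
$$L=\sum_{j=0}^{k-1}\|g_{j+1}-g_j\|.$$

**Sampling a facet.** Choose a uniform ordered edge $(u,v)$ and a uniform set of $H+1$ columns. Label each of these columns $u$ or $v$ by a fair coin. If all the coins agree, accept with probability $1/T$, and otherwise always accept. A facet with one label arises from $T$ edges, and a facet with two labels arises from one. So, conditioned on acceptance, the facet is uniform.

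Draw $X,Y,Y'$ from this facet, and let $J,J'$ count the labels $v$ in $Y,Y'$. Acceptance does not depend on the edge, so $(u,v)$ is still uniform and is independent of $(J,J')$. Moreover $g(Y)=g_J(u,v)$ and $g(Y')=g_{J'}(u,v)$.

**The variance is at most $L^2/\gamma$.** The definition of $\gamma$ gives
$$\|g_0-g_k\|^2=\mathbb E\big(\varphi(u)-\varphi(v)\big)^2\ \ge\ 2\gamma\|g_0\|^2.$$
Let $m=(g_0+g_k)/2$. Since $\|g_0\|=\|g_k\|$ and $\|g_0-g_k\|\le L$,
$$\|m\|^2=\|g_0\|^2-\tfrac14\|g_0-g_k\|^2\le\Big(\frac1{2\gamma}-\frac14\Big)L^2.$$
Also $\|g_j-m\|\le\frac12\big(\|g_j-g_0\|+\|g_j-g_k\|\big)\le L/2$ for every $j$. Therefore
$$\operatorname{Var}g(Y)\le\mathbb E\,g(Y)^2\le\max_j\|g_j\|^2\le2\|m\|^2+2(L/2)^2\le \frac{L^2}{\gamma}.\tag{3}$$

**The energy is at least $L^2/2^{k+3}$.** The pair $(J,J')$ is exchangeable and $|J-J'|\le1$. Hence
$$\mathcal E(g)=\sum_{j=0}^{k-1}c_j\|g_{j+1}-g_j\|^2,\qquad\text{where}\quad c_j=\Pr[J=j,\ J'=j+1].\tag{4}$$
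This event says that $Y\ne Y'$, that the vertices of $Y\setminus Y'$ and $Y'\setminus Y$ have labels $u$ and $v$ respectively, and that exactly $j$ of the $k-1$ common vertices have label $v$. Such an outcome is always accepted. So, if $\alpha\le1$ is the acceptance probability,
$$c_j=\frac1\alpha\cdot\frac{k}{k+1}\binom{k-1}{j}2^{-(k+1)}.\tag{5}$$
By Cauchy–Schwarz,
$$L^2\ \le\ \mathcal E(g)\sum_{j=0}^{k-1}\frac1{c_j}\ \le\ 2^{k+1}\,\mathcal E(g)\left[\frac{k+1}{k}\sum_{j=0}^{k-1}\binom{k-1}{j}^{-1}\right]\ \le\ 2^{k+3}\,\mathcal E(g).\tag{6}$$
For the last step, the bracket equals $2$ when $k=1$ and $3$ when $k=2$. When $k\ge3$ it is at most $\frac43\big(2+\frac{k-2}{k-1}\big)<4$.

Combining (2), (3) and (6) gives $1-\lambda\ge\gamma/2^{k+3}$. Transpositions generate all permutations, so the two cases are exhaustive. ∎

## 3. Two supplements

### The boundary case $s=k+1$

Here $k=H\ge2$. This case lies outside (1), but it is needed for the up-down walk on $(H-1)$-faces when $s=H+1$. Only Case 1 used the assumption $s\ge k+2$, so take $h$ as in that case. We may assume $\lambda>0$.

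Then $f=Uh$ is nonzero, because $U^*f=\lambda h$. It satisfies $UU^*f=\lambda f$ and $f\circ\tau=-f$. Every facet uses all the columns, and $f$ vanishes on the facets whose labels in columns $a$ and $b$ agree.

Take a facet maximising $|f|$. Its labels in $a$ and $b$ differ. One of them, say the one in $a$, also occurs in a third column. With probability $\frac1{k+1}$, the down step deletes the vertex in column $a$. Both labels remain, so with probability $\frac12$ the up step gives column $a$ the label of column $b$. As in Case 1,
$$1-\lambda\ge\frac1{2(k+1)}\ge\frac\gamma{2^{k+3}}.\qquad ∎$$

### The upper bound

Suppose $\lambda_2(G)\ge0$. Let $\varphi$ be a mean-zero eigenfunction of $G$ with eigenvalue $1-\gamma$ and $\mathbb E\varphi^2=1$. Define $g(y)$ to be the average of $\varphi$ over the one or two distinct labels of $y$. In the notation of Case 2,
$$g_j=m\quad(0<j<k),\qquad \|g_0-g_k\|^2=2\gamma,\qquad \|m\|^2=1-\gamma/2\ge\tfrac12.$$
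Every $g_j$ has mean zero, so $\mathbb E\,g(Y)=0$.

If $k=1$, then $\operatorname{Var}g(Y)=1$, and (4) gives $\mathcal E(g)=2c_0\gamma$. If $k\ge2$, then $\operatorname{Var}g(Y)\ge\frac12$, and (4) gives $\mathcal E(g)=(c_0+c_{k-1})\gamma/2=c_0\gamma$. In both cases the Rayleigh principle yields $\operatorname{gap}_k\le2c_0\gamma$.

Finally, $\alpha\ge1-2^{-H}\ge1-2^{-k}\ge\frac k{k+1}$, so (5) gives $c_0\le2^{-(k+1)}$. Hence $\operatorname{gap}_k\le\gamma/2^k$. ∎
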